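\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\res}{res}
\newcommand{\w}{\mathbf{w}}
\newcommand{\F}{\mathbf{F}}
\begin{document}

\title{Finite-moment solutions of the Gibbons--Tsarev system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider reductions of the Benney chain whose closure depends on $K$ conservative variables only through $L<K$ sums of unknown functions of one variable. All such reductions with more than $2L$ components are found. They are given by one residue formula with a Gaussian weight. The bound $2L$ is sharp for every $L$.
\end{abstract}

\tableofcontents

\bigskip

\textit{keywords}: Benney chain, hydrodynamic reduction, L\"owner equation, moment closure.

\section{Introduction}

The Benney hydrodynamic chain \cite{benney} has the conservative form
\begin{equation}
\partial_tH_n=\partial_x\Big(H_{n+1}-\frac12\sum_{i=0}^{n-1}H_iH_{n-1-i}\Big),\qquad n=0,1,\dots \label{chain}
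\end{equation}
Equivalently, $\pi_t=(\pi^2/2+u)_x$, where $u=H_0$ and
\[
\pi(z)=z-\frac{H_0}{z}-\frac{H_1}{z^2}-\frac{H_2}{z^3}-\dots
\]
Its $N$ component reductions depend on $N$ functions of one variable \cite{gt}, but few of them are known in closed form. We study the reductions that can be reached by the moment ansatz of Pavlov \cite{pavlov}.

\textbf{1}. Fix $K\ge1$ and $M\ge0$, and put $N=K+M$. The field variables are $\w=(\mathbf a,\mathbf H)=(a^1,\dots,a^K,H_0,\dots,H_{M-1})$. Consider the first $M$ equations (\ref{chain}) together with
\begin{equation}
a^k_t=\partial_x\Big(\frac{(a^k)^2}{2}+u\Big),\quad k=1,\dots,K,\qquad H_M=h(\w). \label{sys}
\end{equation}
The closure $h$ is a \textit{reduction} if there are functions $H_{M+1}(\w),H_{M+2}(\w),\dots$ for which the whole chain follows from this system. For $M=0$ we have $u=h(\mathbf a)$, and the condition is the Gibbons--Tsarev system in the form \cite{pavlov,pt}
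\begin{equation}
(a^i-a^k)\,\partial_{ik}u=\partial_ku\cdot\partial_i\delta u-\partial_iu\cdot\partial_k\delta u,\qquad i\ne k, \label{gt}
\end{equation}
where $\partial_k=\partial/\partial a^k$ and $\delta=\sum\partial_k$.

All functions are holomorphic, and all statements are local, near a generic point. We assume that $h_k=\partial_kh\neq0$ for every $k$, since a variable $a^k$ absent from $h$ can be discarded.

\textbf{2}. We say that the closure \textit{has $L$ moments} if
\begin{equation}
h=F(\mathbf H,\Delta_1,\dots,\Delta_L),\qquad \Delta_l=\sum_{k=1}^Kf_{lk}(a^k). \label{ansatz}
\end{equation}
Both $F$ and the $f_{lk}$ are unknown. The ansatz is a restriction only if $K>L$.

Pavlov \cite{pavlov} treated $L=1$ with $M=0,1,2$ by three separate computations. He stated that larger $M$ could be handled similarly, gave one example with $L=2$, and proposed dependence on finitely many moments as possibly the most general ansatz. Pavlov and Tsarev \cite{pt} list the same solutions for $M=0$. Later work includes the symmetry-invariant two-component solutions \cite{lm} and the question of non-diagonalisable reductions \cite{alpg}. To our knowledge, (\ref{ansatz}) has not been solved for any $L\ge2$, nor for $L=1$ with $M\geq3$.

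\textbf{3}. We solve it for \textit{all $M$ and all $L<K$, provided that $N>2L$}. In every solution the equation $\lambda=\lambda(p,\w)$ of the Riemann surface satisfies
\begin{equation}
\lambda_p=e^{q(p)}R(p,\w),\qquad q(p)=\frac{\sigma p^2}{2}-\gamma p, \label{shape}
\end{equation}
with constants $\sigma,\gamma$ and a function $R$ rational in $p$. The closure is given by finite equations, with no differential equation left to solve (Theorems 1 and 2). For every $L$ the classification fails at $N=2L$ (Theorem 4). For $L=1$ we also solve this borderline case, so that the list is complete (Theorem 3).

\textbf{Remark}: Some members of the family are known. For $q=0$ one obtains the rational and logarithmic reductions of \cite{zakh,krich,bk,fs}, and our closure is then a symmetry constraint of the type introduced by Bogdanov and Konopelchenko \cite{bk}. The Gaussian weight was found in \cite{pavlov}, where $R$ has simple poles and grows like $1$, $p$ or $p^2$. Formula (\ref{shape}) may be regarded as a confluent form of the Schwarz--Christoffel reductions \cite{gt,yg}. Our proof of completeness uses the Godbillon--Vey equation $d\omega=\eta\wedge\omega$, a standard tool in the theory of foliations (see \cite{cllpt}).

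Section 2 gives the L\"owner equation for arbitrary $M$. The Gaussian reductions are constructed in Section 3, and their completeness is proved in Section 4. Section 5 contains explicit formulas and the borderline cases.

\section{The L\"owner equation}

Let $V$ be the matrix of the system acting on $1$-forms:
\[
Vda^k=a^kda^k+du,\qquad VdH_n=d\Big(H_{n+1}-\frac12\sum_{i=0}^{n-1}H_iH_{n-1-i}\Big),\quad n<M.
\]
Then $h$ is a reduction exactly when the higher coefficients of $\pi$ can be chosen so that
\begin{equation}
Vd\pi=\pi\,d\pi+du. \label{leaf}
\end{equation}
The parameter $z$ is constant under $d$. Define the Faber polynomials by
\[
-\ln\frac{\pi(z)-p}{z}=\sum_{n\ge0}\frac{\Omega_n(p)}{z^{n+1}},\qquad \Omega_0=p,\quad\Omega_1=\frac{p^2}{2}+H_0,\ \dots
\]
The polynomial $\Omega_n$ involves only $H_0,\dots,H_{n-1}$. For $j<n$ the derivative $\partial\Omega_n/\partial H_j$ is monic of degree $n-j-1$ in $p$. Following the use of commuting flows in \cite[Section 2]{pavlov}, we introduce the $1$-form
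\begin{equation}
\omega=d\Omega_M-\sum_{n<M}\frac{\partial h}{\partial H_n}\,d\Omega_n-\sum_{k=1}^Kh_k\,d\ln(p-a^k) \label{omega}
\end{equation}
in the variables $(p,\w)$. Write $\omega=D\,dp+\theta$, where $\theta$ contains no $dp$. The function $D$ is rational in $p$, has simple poles at the $a^k$, and behaves like $p^M$ at infinity. The L\"owner equation is $\omega=0$.

\medskip
\textbf{Lemma}. \textit{(a) $\omega/D=dp+(p-V)^{-1}du$.}

\textit{(b) If $X\neq0$ is tangent to the space of fields, then $\omega(X)$ does not vanish identically in $p$. The forms $du,Vdu,\dots,V^{N-1}du$ are linearly independent.}

\textit{(c) The closure $h$ is a reduction if and only if $\omega\wedge d\omega=0$.}

\medskip
\textbf{Proof}. (a) Put $\mathcal L(f\,dp+\beta)=(p-V)\beta-f\,du$ for forms $\beta$ without $dp$. Then $\mathcal L\,d\ln(p-a^k)=-da^k$. Truncate $\pi$ after $H_M$. We have
\[
\mathcal L\sum_{n\geq0}\frac{d\Omega_n}{z^{n+1}}=\mathcal L\,\frac{dp-d\pi}{\pi-p}=d\pi+\frac{Vd\pi-\pi d\pi-du}{\pi-p}.
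\]
By the definition of $V$, the last fraction is $O(z^{-M-2})$. Hence $\mathcal L\,d\Omega_n=-dH_n$ for $n\le M$, and $\mathcal L\omega=-dH_M+dh=0$.

(b) Let $\omega(X)\equiv0$. The residues at $p=a^k$ give $Xa^k=0$. If $j$ were the least index with $XH_j\ne0$, then $\omega(X)$ would have the leading term $(XH_j)\,p^{M-j-1}$. So $X=0$. By (a), the forms $V^ndu$, $n\ge0$, therefore span the cotangent space. By the Cayley--Hamilton theorem, so do the first $N$ of them.

(c) If (\ref{leaf}) holds, then the inverse series $z(p,\w)$ satisfies $dz=z_p\,\omega/D$ by (a). Hence $\omega\wedge d\omega=0$.

Conversely, in the coordinate $y=1/p$ the equation $\omega=0$ reads $dy=y^3(1-yV)^{-1}du$, which is regular at $y=0$. By the Frobenius theorem it has a solution $p=\tilde\pi(z,\w)$ equal to the truncated $\pi$ at a base point. This solution has the form $z-\sum\tilde H_nz^{-n-1}$ and satisfies (\ref{leaf}). The coefficients of $z^0,\dots,z^{-M}$ in (\ref{leaf}) give successively $\tilde H_n=H_n$ for $n=0,\dots,M$. $\square$

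\section{Gaussian reductions}

\textbf{1}. Fix $q$ as in (\ref{shape}), an integer $J\ge K$ and positive integers $n_1,\dots,n_J$. Put
\[
s=n_1+\dots+n_J-K,\qquad r=\#\{k\le K:\ n_k>1\}.
\]
Fix also a Laurent series and $J$ polar parts with constant coefficients,
\[
m(z)=z^{M-s}+m_1z^{M-s-1}+\dots,\qquad \mu_j(\tau)=\frac{\epsilon_j}{\tau^{n_j}}+\dots,\quad\epsilon_j\ne0.
\]
As variables take $H_0,\dots,H_M$ and the coefficients of the polynomials
\[
y_j(\tau)=a^j+a^j_1\tau+\dots+a^j_{n_j-1}\tau^{n_j-1},\qquad j=1,\dots,J.
\]
The $a^j$ are distinct, and $a^j_1\neq0$ if $n_j>1$. Besides $\w$ and $H_M$, there are exactly $s$ variables. We call them \textit{auxiliary}.

Let $\res$ denote the coefficient of the power $-1$. For a function or form $\Phi(y)$ put
\[
\langle\Phi(y)\rangle=\res_z m(z)\,e^{q(z)-q(\pi)}\Phi(\pi)+\sum_{j=1}^J\res_\tau\mu_j(\tau)\,e^{-q(y_j)}\Phi(y_j).
\]
The first term is expanded in powers of $1/z$, using $q(z)-q(\pi)=\sigma u+O(1/z)$. We have $\langle y^ldy\rangle=dI_l$, where
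\begin{equation}
I_l=\res_z m(z)\,e^{q(z)}\int_z^{\pi}y^le^{-q(y)}dy+\sum_{j=1}^J\res_\tau\mu_j(\tau)\int_0^{y_j}y^le^{-q(y)}dy. \label{I}
\end{equation}
The first term is expanded after the substitution $y=z-\zeta/z$. It involves $H_n$ only for $n\le M-s+l$.

A \textit{Gaussian closure} is defined by the equations
\begin{align}
I_l&=c_l,\qquad 0\le l\le s, \label{A}\\
\langle y^l\rangle&=0,\qquad\ 0\le l<s, \label{B}
\end{align}
with constants $c_l$. Since
\begin{equation}
d\langle y^l\rangle=l\,dI_{l-1}+\gamma\,dI_l-\sigma\,dI_{l+1}, \label{rec}
\end{equation}
conditions (\ref{B}) hold on the level set (\ref{A}) as soon as they hold at one of its points. Thus they only restrict the constants. Finally, put
\begin{equation}
P(p)=\prod_{k\le K}(p-a^k)^{n_k-1}\prod_{j>K}(p-a^j)^{n_j},\qquad\deg P=s. \label{P}
\end{equation}

\textbf{Theorem 1}. \textit{Near any point satisfying (\ref{A}) and (\ref{B}), equations (\ref{A}) determine $H_M$ and the auxiliary variables as functions of $\w$. The resulting closure is a reduction with $s+r+1$ moments. Its Riemann surface is given by the quadrature}
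\begin{equation}
d\lambda=\frac{e^{q(p)+\sigma u}}{P(p)}\,\omega. \label{lambda}
\end{equation}

\textbf{Proof}. We may truncate $\pi$ after $H_M$. A linear combination of $dI_0,\dots,dI_s$ has the form $\langle g(y)dy\rangle$ with $g=g_sy^s+\dots+g_0$. In this form the coefficient of $dH_M$ is $-g_se^{\sigma u}$. The coefficient of $da^j_i$, where $a^j_0=a^j$, is $\res_\tau\tau^i\mu_je^{-q(y_j)}g(y_j)$. Hence the differentials of all auxiliary variables drop out exactly when $P$ divides $g$. If $dH_M$ drops out too, then $g=0$. So the implicit function theorem applies.

The variables $a^k$ with $k\le K$ and $n_k=1$ enter (\ref{A}) only through the sums
\begin{equation}
\sum_{k\le K,\ n_k=1}\epsilon_k\int_0^{a^k}y^le^{-q(y)}dy,\qquad l=0,\dots,s. \label{moments}
\end{equation}
Together with the other $r$ variables $a^k$, these are $s+r+1$ moments.

Now take $g=P$. Write
\[
m(z)\,e^{q(z)-q(\pi)}P(\pi)=\sum_{n\le M}G_nz^n,\qquad G_M=e^{\sigma u}.
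\]
The series $\mu_je^{-q(y_j)}P(y_j)$ is regular for $j>K$. For $j=k\le K$ it has a simple pole with a residue $\beta_k\neq0$. On the level set,
\[
0=\langle P(y)dy\rangle=-\sum_{n=0}^MG_n\,dH_n+\sum_{k=1}^K\beta_k\,da^k.
\]
Therefore $h_k=\beta_k/G_M\ne0$ and $\partial h/\partial H_n=-G_n/G_M$. Comparison with (\ref{omega}) gives
\[
e^{\sigma u}\omega=-\Big\langle P(y)\,\frac{dp-dy}{p-y}\Big\rangle=-P(p)\Big\langle\frac{dp-dy}{p-y}\Big\rangle.
\]
The second equality follows from (\ref{A}) and (\ref{B}), because $(P(p)-P(y))/(p-y)$ is a polynomial of degree less than $s$ in $y$. The exterior derivative of the right side of (\ref{lambda}) is thus
\[
e^{q(p)}\Big\langle\frac{q'(p)-q'(y)}{p-y}\,dp\wedge dy\Big\rangle=\sigma e^{q(p)}\,dp\wedge dI_0=0.
\]
So $\omega$ has an integrating factor, and part (c) of the Lemma applies. $\square$

\medskip
\textbf{2}. Gaussian reductions exist for all $q$, $M$ and $n_j$. Choose a point at which $y_j=a^j+\tau$ modulo $\tau^{n_j}$. Choose a rational function $R\sim e^{\sigma u}p^{M-s}$ whose finite poles are the $a^j$, with orders $n_j$. At this point, define $m=e^{q(\pi)-q(z)}R(\pi)\pi_z$, and let $\mu_j$ be the polar part of $-e^qR$ at $p=a^j+\tau$. Then (\ref{B}) is the residue theorem for $p^lR\,dp$.

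If all $n_j=1$ and $s=L-1$, the constants are $\sigma$, $\gamma$, the $\epsilon_j$, the $c_l$ and $m_1,\dots,m_M$. After the $s$ conditions (\ref{B}), there remain $N+L+2$ of them.

\textbf{Remark}: For a generic $R$, the $N$ zeros $p^i$ of $D$ are distinct. By part (a) of the Lemma, the critical values $\lambda^i=\lambda(p^i)$ satisfy $\lambda^i_t=p^i\lambda^i_x$. As for every such diagonal reduction \cite{gt}, the generalized hodograph method \cite{tsarev} applies.

\section{Solutions with finitely many moments}

\textbf{Theorem 2}. \textit{Let $K>L$ and $N>2L$. The reductions with $L$ moments are exactly the Gaussian reductions with $s+r+1\le L$.}

\medskip
\textbf{Proof}. One inclusion is Theorem 1. For the other, let (\ref{ansatz}) be a reduction. Introduce the $L$-vectors
\[
\phi_k=(f_{1k}',\dots,f_{Lk}'),\qquad \F=(F_1,\dots,F_L),\quad F_l=\partial F/\partial\Delta_l,
\]
so that $h_k=\F\cdot\phi_k(a^k)$. Call a vector field $\xi=\sum\xi_k(\mathbf a)\partial_k$ \textit{vertical} if $\sum\xi_k\phi_k(a^k)=0$. Such a field annihilates $\mathbf H$, the moments, and all partial derivatives of $F$.

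\medskip
\textbf{1}. \textit{An integrating factor exists.} Let $\xi\ne0$ be vertical. From (\ref{omega}),
\[
\omega(\xi)=\sum_k\frac{\xi_k\,\F\cdot\phi_k(a^k)}{p-a^k}\not\equiv0.
\]
Since $\xi h_k=\xi_k\,\F\cdot\phi_k'$ and $dh_k=d\F\cdot\phi_k+\F\cdot\phi_k'\,da^k$, we also get $i_\xi d\omega=-\omega(\xi)\,\eta$, where
\begin{equation}
\eta=\frac1{\omega(\xi)}\sum_k\xi_k\,\frac{d\F\cdot\phi_k(a^k)+\F\cdot\phi_k'(a^k)\,dp}{p-a^k}. \label{eta}
\end{equation}
Contract $\omega\wedge d\omega=0$ with $\xi$, and then differentiate the result. This gives
\begin{equation}
d\omega=\eta\wedge\omega,\qquad d\eta\wedge\omega=0. \label{gv}
\end{equation}
The form $\eta$ does not depend on $\xi$. Indeed, two choices differ by a multiple of $\omega$, and both vanish on every vertical field.

Since $K>L$, we may choose $\xi$ so that it involves only $a^1,\dots,a^{L+1}$. We may assume that $F_1\ne0$. By (\ref{eta}), the form $\eta-d\ln F_1$ is then expressed through $p$, the $2L$ functions
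\[
a^1,\dots,a^{L+1},\qquad F_2/F_1,\dots,F_L/F_1,
\]
and their differentials. Since $N>2L$, some vector field $X\ne0$ on the space of fields annihilates these functions. Hence $i_Xd\eta=0$, and (\ref{gv}) gives $\omega(X)\,d\eta=0$. By part (b) of the Lemma, $d\eta=0$. Thus $\eta=d\ln W$ locally, and $\omega/W$ is closed.

\medskip
\textbf{2}. \textit{The function $W$ is a Gaussian times a polynomial.} Let $\xi$ be any vertical field, and let $\xi_k\neq0$. By (\ref{eta}), $\eta$ is regular on the hypersurface $p=a^k$ and restricts to $d\ln h_k$ there. So $\F\cdot\phi_k(p)/W$ is constant on this hypersurface. It is also annihilated by $\xi$, which is transversal to the hypersurface. Therefore
\begin{equation}
\F(\w)\cdot\phi_k(p)=\kappa_kW(p,\w),\qquad\kappa_k=\text{const}\neq0. \label{sep}
\end{equation}
In particular, the functions $W(\cdot,\w)$ span a finite-dimensional space. This space is also spanned by the derivatives of $W$ of all orders with respect to $\w$ at a base point $\w_0$. Each derivative is $W(p,\w_0)$ times a rational function of $p$, because $\eta$ is rational in $p$. Take a common denominator. Near a generic point we obtain
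\[
W=\rho(\w)\,W_0(p)\,P(p,\w),\qquad P=\prod_i(p-b_i(\w))^{\nu_i},
\]
where $W_0'/W_0$ is rational, the $\nu_i$ are positive integers, and the $b_i$ are distinct. We absorb constant roots into $W_0$ and put $s=\deg P$.

If $W_0'/W_0$ had a finite pole $p_0$, then (\ref{gv}) would force $dp\wedge\omega=0$ at $p=p_0$. This is impossible, since $h_k\ne0$. So we may take $W_0=e^{-q}$ with a polynomial $q$ such that $q(0)=0$. Put $R=D/(\rho P)$. The closed form $\omega/W$ becomes
\begin{equation}
d\lambda=e^{q}R\,\big(dp+(p-V)^{-1}du\big). \label{closed}
\end{equation}
Its closedness implies
\[
d_{\w}\ln R=(q'+R_p/R)(p-V)^{-1}du-(p-V)^{-2}du,
\]
where $d_\w$ is taken at fixed $p$. The left side is bounded as $p\to\infty$, and $du\ne0$. Hence $\deg q\le2$.

\medskip
\textbf{3}. \textit{The roots of $P$ are independent.} Suppose that $b_i$ is none of the $a^k$. Then $d\omega$ is regular at $p=b_i$, while $\eta$ has the polar part $\nu_i\,d\ln(p-b_i)$. By (\ref{gv}), $\omega=D\,d(p-b_i)$ at $p=b_i$. Since $\omega\ne0$, we have $D(b_i)\neq0$. Part (a) of the Lemma now gives
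\begin{equation}
(V-b_i)\,db_i=du. \label{roots}
\end{equation}
This equation also holds if $b_i=a^k$.

Each $b_i$ is a pole of $\eta$. With $\xi$ chosen as in step 1, formula (\ref{eta}) shows that $\eta$ has at most $L<N$ finite poles. Suppose that $\sum t_i\,db_i=0$. Applying $\prod_j(V-b_j)$, we get
\[
\sum_it_i\prod_{j\neq i}(V-b_j)\,du=0.
\]
By part (b) of the Lemma, all $t_i$ vanish. So the $b_i$ are functionally independent.

As $b$ varies, the powers $(p-b)^\nu$ span the polynomials of degree at most $\nu$. Consequently the polynomials $P(\cdot,\w)$ span all polynomials of degree at most $s$.

\medskip
\textbf{4}. \textit{The closure is Gaussian.} Denote by $a^{K+1},\dots,a^J$ the roots of $P$ other than $a^1,\dots,a^K$, and define the $n_j$ by (\ref{P}). Then $R$ has a pole of order exactly $n_j$ at $a^j$, and no other finite poles.

The form $\omega/D$ is regular near $p=a^j$, and $p=a^j$ solves $\omega/D=0$. Let $p=y_j(\tau,\w)$ be the solution equal to $a^j+\tau$ at $\w_0$, so that $y_j(0,\w)=a^j$. The pull-back of (\ref{closed}) to the variables $(\tau,\w)$ is closed and proportional to $d\tau$. It is therefore independent of $\w$. The same argument applies to $p=\pi(z)$. Thus
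\[
\mu_j(\tau)=-e^{q(y_j)}R(y_j)\,\partial_\tau y_j,\qquad m(z)=e^{q(\pi)-q(z)}R(\pi)\,\pi_z
\]
have constant coefficients. Their leading powers are $\tau^{-n_j}$ and $z^{M-s}$. Multiplying $W$ by a constant, we make $m$ monic.

Form $\langle\cdot\rangle$ with these data. Only the polar part of $\mu_j$ and the first $n_j$ coefficients of $y_j$ contribute. Pass to the variable $p$ in each residue, and use $dy=-\theta/D$. Up to sign, $\langle y^l\rangle$ and $\langle y^ldy\rangle$ become the sums of all residues on the Riemann sphere of the rational functions
\[
p^lR\qquad\text{and}\qquad p^l\theta/(\rho P),
\]
the latter taken componentwise. Both sums vanish for every $l\geq0$. Hence (\ref{A}) and (\ref{B}) hold, and $h$ is the closure of Theorem 1.

\medskip
\textbf{5}. \textit{The number of moments.} Let $\xi$ be vertical. If $\xi_k\ne0$, then $\eta$ is regular at $p=a^k$, so $n_k=1$. Multiply $\sum\xi_k\phi_k(a^k)=0$ by $\F(\w')$ for an arbitrary nearby point $\w'$. By (\ref{sep}) and the last statement of step 3,
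\[
\sum_k\xi_k\kappa_ke^{-q(a^k)}(a^k)^l=0,\qquad l=0,\dots,s.
\]
So the vertical vectors involve at most $K-r$ coordinates and satisfy a Vandermonde system of $s+1$ equations. They form a space of dimension at least $K-L>0$. Therefore $K-L\le K-r-s-1$. $\square$

\section{Particular and exceptional cases}

\textbf{1}. \textit{One moment.} Define functions $C_n(H_0,\dots,H_n)$ by
\[
\sum_{n\ge0}\frac{C_n}{z^n}=\int_0^{H_0+H_1/z+H_2/z^2+\dots}\exp\Big(\sigma\zeta-\frac{\gamma\zeta}{z}-\frac{\sigma\zeta^2}{2z^2}\Big)d\zeta.
\]
With the notation $E_i=\int_0^u\zeta^ie^{\sigma\zeta}d\zeta$, the first three are
\begin{gather*}
C_0=E_0,\qquad C_1=e^{\sigma u}H_1-\gamma E_1,\\
C_2=e^{\sigma u}\Big(H_2+\frac\sigma2H_1^2-\gamma uH_1\Big)+\frac{\gamma^2-\sigma}{2}E_2.
\end{gather*}

\textbf{Theorem 3}. \textit{For $K\ge2$ and any $M\geq0$, the reductions with one moment are
\begin{equation}
C_M+m_1C_{M-1}+\dots+m_MC_0=c+\sum_{k=1}^K\epsilon_k\int_0^{a^k}e^{\gamma y-\sigma y^2/2}dy, \label{one}
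\end{equation}
together with one further family for $K=2$, $M=0$:
\begin{equation}
u=c+\frac1\sigma\ln\big(1+\sigma(a^1-a_0)(a^2-a_0)\big). \label{exc}
\end{equation}
Here $a_0$ and $c$ are constants, and $\sigma=0$ in (\ref{exc}) is understood as a limit.}

\medskip
\textbf{Proof}. If $N\ge3$, Theorem 2 gives $s=r=0$, and (\ref{A}) becomes (\ref{one}). It remains to solve (\ref{gt}) for $u=F(\Delta)$, $\Delta=f_1(a)+f_2(b)$, where $a=a^1$ and $b=a^2$. Put $\alpha=1/f_1'$, $\beta=1/f_2'$ and $\Psi=F''/F'^2$. The equation is
\begin{equation}
(a-b)\Psi(\Delta)=-\alpha'/\alpha+\beta'/\beta. \label{two}
\end{equation}
If $\Psi=-\sigma$ is constant, then $f_k''/f_k'=\gamma-\sigma a^k$, and we obtain (\ref{one}).

Otherwise put $\Phi=-\Psi''/\Psi'$. Applying $\alpha\beta\,\partial_a\partial_b$ to (\ref{two}) gives
\begin{equation}
(a-b)\Phi(\Delta)=\alpha-\beta. \label{three}
\end{equation}
The same operator applied to (\ref{three}) gives $\Phi''+\Phi\Phi'=0$, so $\Phi^2+2\Phi'$ is a constant $k_1$. Applying $\alpha\partial_a+\beta\partial_b$ to (\ref{three}) gives $\alpha\alpha'-\beta\beta'=k_1(a-b)$. Hence
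\[
\alpha\alpha'=k_1a+k_2,\qquad\beta\beta'=k_1b+k_2.
\]
Both $\Phi$ and $\Psi$ solve the linear equation $Y''+\Phi Y'=0$, so $\Phi=k_3\Psi+k_4$. By (\ref{two}) and (\ref{three}),
\[
\alpha=-k_3\alpha'/\alpha+k_4a+k_5,\qquad\beta=-k_3\beta'/\beta+k_4b+k_5.
\]
Since $\alpha^2$ is a polynomial of degree at most two, the first of these equations shows that $\alpha$ is rational. It is therefore a polynomial of degree at most one. It is not constant, since otherwise $k_1=k_2=0$ and $\Psi=0$. So $\alpha'/\alpha$ has a pole, which forces $k_3=0$.

After an affine change of $\Delta$ we now have $e^\Delta=(a-a_0)(b-a_0)$. Equation (\ref{two}) becomes $F''/F'^2=e^{-\Delta}$, whose general solution is (\ref{exc}). $\square$

\medskip
For $M=0,1,2$, formula (\ref{one}) gives the three families of \cite{pavlov}, up to notation and an additive constant. The family (\ref{exc}) does not appear there. For $M=3$ and $\gamma=m_1=m_2=m_3=0$, formula (\ref{one}) reads
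\[
H_3=e^{-\sigma u}\Big(c+\sum_k\epsilon_k\int_0^{a^k}e^{-\sigma y^2/2}dy\Big)-\sigma H_1H_2-\frac{\sigma^2}{6}H_1^3+\frac\sigma2u^2H_1.
\]

\textbf{Remark}: Step 4 above shows that $I_l$ is constant for \textit{every} $l$. For $s=0$, the first term of (\ref{I}) is a function of $H_0,\dots,H_{M+l}$, with derivative $-e^{\sigma u}$ in the last argument. So, after a triangular change of variables, all higher densities become sums of the form (\ref{moments}). This is the additive decomposition anticipated in \cite[Section 2]{pavlov}.

\medskip
\textbf{2}. \textit{Several moments.} Let $M=0$, $s\ge1$, $\sigma\ne0$ and all $n_j=1$. Use (\ref{rec}) and change the signs of the $\epsilon_j$. We obtain the solutions
\[
u=\frac1\sigma\ln\sum_{j=1}^{K+s}\epsilon_j(a^j)^{s-1}e^{-q(a^j)}
\]
of (\ref{gt}), where $a^{K+1},\dots,a^{K+s}$ are found from
\[
\sum_{j=1}^{K+s}\epsilon_j\int_0^{a^j}e^{-q(y)}dy=c,\qquad\sum_{j=1}^{K+s}\epsilon_j(a^j)^le^{-q(a^j)}=0,\quad0\le l\le s-2.
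\]
For $M=0$, $s=1$ and $\sigma=0$ the auxiliary variable can be eliminated. The choice $\gamma=0$ gives the quadratic solution in the Conclusion of \cite{pavlov}. The choice $\gamma=1$, $\epsilon_{K+1}=-1$ gives the elementary solution
\[
u=\sum_{k=1}^K\epsilon_ka^ke^{a^k}-\Big(1+\sum_{k=1}^K\epsilon_ke^{a^k}\Big)\ln\Big(1+\sum_{k=1}^K\epsilon_ke^{a^k}\Big).
\]

\textbf{3}. \textit{The borderline $N=2L$.} Let $K=L+1$ and $M=L-1$. Let $z(p)$ be the series inverse to $\pi$, and write
\[
Q(p)=\prod_{k=1}^{L+1}(p-a^k)=\sum_{i=0}^{L+1}Q_ip^i,\qquad\frac1{z(p)}=\sum_{i\ge0}\frac{Z_i}{p^{i+1}}.
\]
Here $Z_0=1$ and $Z_1=0$. For $i\geq2$, the sum $Z_i+H_{i-2}$ is a polynomial in the lower densities.

\medskip
\textbf{Theorem 4}. \textit{For every $L\ge1$ the equation
\begin{equation}
Z_{L+1}+\sum_{i=2}^LQ_iZ_i+Q_0=0 \label{sharp}
\end{equation}
defines a reduction with $L$ moments and $2L$ components. It is not a Gaussian reduction with $s+r+1\le L$.}

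\medskip
\textbf{Proof}. In Theorem 1 take $q=0$, $m=1/z$, $J=2L+1$ and all $n_j=1$, so that $s=L$. Let $\epsilon_k=-1$ for $k\le K$ and $\epsilon_j=1$ for $j>K$. Then $\langle1\rangle=0$ and $I_l=\langle y^{l+1}\rangle/(l+1)$. So for $c_l=0$, equations (\ref{A}) imply (\ref{B}). Moreover,
\[
\frac{z_p}{z}-\frac{Q_p}{Q}+\frac{P_p}{P}=\sum_{l\ge0}\frac{\langle y^l\rangle}{p^{l+1}}.
\]
Hence (\ref{A}) says that $Q/z=P+O(p^{-2})$. This determines $P$, and the vanishing of the coefficient of $1/p$ is (\ref{sharp}). Thus (\ref{sharp}) is a reduction. It is Zakharov's rational reduction \cite{zakh}, with the zeros of $Q/P$ taken as the $a^k$.

The coefficients $Q_2,\dots,Q_L$ are polynomials in the power sums $\sum(a^k)^l$ with $1\le l\le L-1$, and $Q_0=\pm\exp\sum\ln a^k$. Since $Q_1$ is absent, the closure has $L$ moments.

Suppose that it is also Gaussian with some data satisfying $s+r+1\le L$. Then there is a set $S$ of $s+2$ indices $k\le K$ with $n_k=1$. The vector field
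\[
\xi=\sum_{k\in S}\frac{e^{q(a^k)}}{\epsilon_k\prod_{i\in S,\,i\neq k}(a^k-a^i)}\,\partial_k
\]
annihilates the sums (\ref{moments}), and hence $h$. It does not depend on $\mathbf H$, while $Z_2,\dots,Z_L$ are independent functions of $\mathbf H$. So (\ref{sharp}) gives $\xi Q_i=0$ for $i\ne1$, that is, $\xi Q=-\kappa p$ for some $\kappa(\mathbf a)$.

Setting $p=a^k$, we get $\xi_kQ_p(a^k)=\kappa a^k$ for every $k\le K$. Thus $\kappa\neq0$, the set $S$ contains all these indices, and $e^{q(a^k)}/(\epsilon_ka^k)$ is the same function for all $k$. This is impossible, because the $a^k$ are independent and $e^{q(a)}/a$ is not constant. $\square$

\section{Conclusion and Outlook}

For $K>L$ and $N>2L$, the moment ansatz is solved by (\ref{A}) and (\ref{B}). Although the ansatz contains $KL$ unknown functions of one variable and an unknown function $F$, its solutions form finitely many finite-parameter families. In this range it therefore cannot produce the general solution of the Gibbons--Tsarev system.

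We have not classified the remaining cases, in which $K>L\ge2$ and $N\le2L$. By Theorem 4, moments other than (\ref{moments}) occur there. That example is nevertheless Gaussian, with a larger value of $s$. It is open whether every reduction with $L<K$ moments is Gaussian.

\end{document}
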